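\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\C{\mathbf C}\def\PP{\mathbf P}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\tY{\widetilde Y}\def\tM{\widetilde M}\def\tS{\widetilde S}
\DeclareMathOperator{\Alb}{Alb}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\ch}{ch}

\title[Moduli spaces on Gushel--Mukai varieties]{Albanese varieties and fundamental groups of moduli spaces on Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
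Let $X$ be a smooth Gushel--Mukai variety of dimension $n\in\{3,5\}$. Debarre and Kuznetsov identified its intermediate Jacobian with the Albanese varieties of two double EPW surfaces. We extend this result to all moduli spaces of semistable objects in the Kuznetsov component of $X$. For primitive classes, we prove that the first integral homology group of the moduli space is $H_n(X,\Z)$, and that so is its fundamental group when its dimension exceeds $3$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex {\sf Gushel--Mukai} (GM) variety $X$ of dimension $n\in\{3,5\}$ is cut out in the cone over $\Gr(2,5)$ by a linear space and a quadric. Its intermediate Jacobian $\Jac(X)$ has dimension $10$. The Lagrangian subspace $A$ attached to $X$ determines two {\sf double EPW surfaces}, and Debarre and Kuznetsov constructed in \cite[Theorem~1.1]{DK} isomorphisms
\begin{equation}\label{dk}
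H_1(\tY^{\ge2}_A,\Z)\simeq H_n(X,\Z),\qquad \Alb(\tY^{\ge2}_A)\simeq\Jac(X)\simeq\Alb(\tY^{\ge2}_{A^\perp}).
\end{equation}

These surfaces are the first members of an infinite series. The numerical Grothendieck group $N$ of the {\sf Kuznetsov component} $\Ku(X)\subset D^b(X)$, with the form $v\cdot w=-\chi(v,w)$, is the standard lattice $\Z^2$. For every nonzero $v\in N$, the Serre-invariant stability condition defines a proper moduli space $M(v)$ of dimension $v^2+1$. It has an Abel--Jacobi map $a\colon M(v)\dashrightarrow\Jac(X)$, defined up to translation. The double EPW surfaces correspond to $v^2=1$.

Our first result holds for every $X$ and every class.

\begin{theo}\label{thalb}
Let $X$ be a smooth GM variety of dimension $3$ or $5$ and let $v\in N$ be nonzero. The Abel--Jacobi map is nonconstant on exactly one irreducible component of $M(v)$. For any smooth projective model $\tM_0$ of this component, it induces an isomorphism
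\[\Alb(\tM_0)\simeq\Jac(X).\]
If $v^2$ is odd, $M(v)$ has no other components.
\end{theo}

The Albanese variety only sees the first homology modulo torsion. For primitive classes, we extend the first isomorphism in \eqref{dk} as well, and lift it to the fundamental group.

\begin{theo}\label{thpi}
Let $X$ be a smooth GM variety of dimension $n\in\{3,5\}$ and let $v\in N$ be primitive. Then $M(v)$ is normal and irreducible, and the Abel--Jacobi map induces an isomorphism
\[H_1(M(v),\Z)\simeq H_1(\Jac(X),\Z)=H_n(X,\Z).\]
If $v^2>2$, it induces an isomorphism
\[\pi_1(M(v))\simeq H_n(X,\Z)\simeq\Z^{20}.\]
\end{theo}

\begin{rema}
The condition $v^2>2$ is sharp. For very general $X$, the fundamental group is not abelian when $v^2\le2$, and its commutator subgroup has order $2$ when $v^2=2$ (Section~\ref{secend}). For nonprimitive $v$, we determine neither the fundamental group nor the torsion in $H_1$.
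\end{rema}

Perry, Pertusi, and Zhao proved that the spaces $M(v)$ are nonempty and proposed the study of their maps to $\Jac(X)$ in \cite[Section~1.4]{PPZ2}. Li, Lin, Pertusi, and Zhao studied the analogous maps for cubic threefolds in \cite{LLPZ}. The case $v^2=1$ of our theorems rests on \eqref{dk}, which we use and do not reprove.

The proof of Theorem~\ref{thalb} has two steps. Starting from \eqref{dk}, we show that $a$ is surjective on $H_1$ by means of the inductive construction of stable extensions in \cite{LLPZ}. We then bound the space of holomorphic forms by the diagonal argument of Mukai and Markman (\cite{Ma1}; see \cite{KLS} for nonprimitive classes). This argument only controls one eigenspace of the Serre involution. We reach the other one by multiplying with $1$-forms from $\Jac(X)$.

For Theorem~\ref{thpi}, we use that $M(v)$ is, for very general $X$, a double cover of the fixed locus of an involution on a hyperk\"ahler manifold. We degenerate this manifold to a singular one, a method due to \cite{FMOS} and used in \cite{Ri}. In our degeneration, $M(v)$ breaks into two moduli spaces on an \emph{Enriques surface}, glued along twenty divisors. This choice was suggested by the relation between Enriques surfaces and nodal quartic double solids in \cite{IK}. The twenty divisors are the half-fibers of ten pencils, and this makes the van Kampen computation possible. Collino \cite{Co} used a different degeneration to compute the fundamental group of the surface of lines on a cubic threefold.

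Section~\ref{sec2} collects the properties of $M(v)$ that we need, and Section~\ref{sec3} proves Theorem~\ref{thalb}. Section~\ref{sec4} treats the Enriques moduli spaces. Section~\ref{sec5} constructs the degeneration and proves Theorem~\ref{thpi}.

\section{Kuznetsov components and their moduli spaces}\label{sec2}

\subsection{Stability conditions and Abel--Jacobi maps}

The following facts come from \cite{KP,BLMS,BLMNPS}; see \cite{PPZ2} for a summary and further references.
\begin{itemize}
\item The Serre functor of $\Ku(X)$ is $\tau[2]$, where $\tau$ is an involution acting trivially on $N$. Thus $\Ext^i(E,F)^\vee\simeq\Ext^{2-i}(F,\tau E)$.
\item There is a $\tau$-invariant stability condition, unique up to $\widetilde{\mathrm{GL}}{}_2^+(\mathbf R)$. Its central charge identifies $N\otimes\mathbf R$ with $\C$.
\item The stack of semistable objects of class $v$ has finite type and a proper good moduli space $M(v)$. These spaces also exist for families of GM threefolds.
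\end{itemize}
If $v$ is primitive, semistable objects are stable and, $N$ being unimodular, $M(v)$ carries a universal family.

By \cite[Corollary~6.5]{KP2}, $\Ku(X)$ is Fourier--Mukai equivalent to the Kuznetsov component of an ordinary GM threefold. The equivalence identifies the odd topological K-groups, which the Chern character identifies with the integral middle cohomology. It therefore identifies the intermediate Jacobians (\cite{Pe}). The Abel--Jacobi map of a family $\cE$ is characterized, up to translation, by the property that it acts on $H_1$ through $\ch(\cE)$, so it is compatible with the equivalence. \emph{We may therefore assume that $X$ is an ordinary threefold.} Up to sign, $a(E)$ is then the Abel--Jacobi invariant of $c_2(E)$. We set
\[J=\Jac(X),\qquad V=H^0(J,\Omega^1_J),\qquad d=v^2+1,\]
and denote the principal polarization by $\Theta$.

Let $M^\circ(v)\subset M(v)$ be the open set of polystable objects $E$ such that $\Hom(E,\tau E)=0$. The stack is smooth over it, so $M^\circ(v)$ is normal and $a$ is regular on it. Its stable locus $U(v)$ is smooth of dimension $d$.

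\begin{lemm}\label{basic}
\textup{(a)} The map $a+a\circ\tau$ is constant.

\textup{(b)} If $v$ is primitive, $K_{U(v)}=\pm2a^*\Theta$ in $H^2(U(v),\Q)$.
\end{lemm}

\begin{proof}
The object $\tau E$ is the right projection of $E(-1)[1]$ to $\Ku(X)$. Hence $[\tau E]+[E(-1)]\in K_0(X)$ is a combination of exceptional bundles that only depends on $v$. This gives (a).

For (b), write $\ch(\cE)=\ch(v)+\zeta+\ell+\cdots$, where $\zeta\in H^3(X)\otimes H^1(U(v))$ and $\ell\in N\otimes H^2(U(v),\Q)$. By Grothendieck--Riemann--Roch, the canonical class is $\chi(v,\ell)-\chi(\ell,v)+\int_X\zeta^2$. The first two terms cancel and the last is $\pm2a^*\Theta$.
\end{proof}

\subsection{Dimension estimates}

The category of $\tau$-equivariant objects is the K3 category $\Ku(W)$ of the GM fourfold $W$ opposite to $X$. The induction functor $\Phi\colon\Ku(X)\to\Ku(W)$ doubles the form on $N$. The numerical Grothendieck group of $\Ku(W)$ is even, $\Phi(N)$ is its canonical rank-$2$ sublattice, and the orthogonal of $\Phi(N)$ is negative definite (\cite{BP,PPZ1,PPZ2}). Since $W$ is smooth, $\Phi(N)$ lies in no rank-$3$ sublattice of discriminant $-2$ or $-4$ (\cite[Theorem~1.3]{OG}, \cite[Theorem~5.1]{DK2}).

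\begin{lemm}\label{dim}
The open set $U(v)$ is dense in $M(v)$. If $v$ is primitive, its complement has codimension at least $2$ and $M(v)$ is normal.
\end{lemm}

\begin{proof}
A stable object $E\simeq\tau E$ lifts to a simple object $G\in\Ku(W)$. The tangent space at $E$ to the $\tau$-fixed locus is $\Ext^1(G,G)$, of even dimension $[G]^2+2$. By adjunction, $\Phi(x)\cdot[G]=x\cdot v$ for $x\in N$, hence $[G]^2\le v^2/2$. If $v^2\le2$, the value $[G]^2=0$ is excluded, because $\Phi(N)$ and $[G]$ would span a lattice of discriminant $-2v^2$. The fixed stable locus thus has dimension at most $d-2$ if $v^2\ne4$, and at most $d-1$ if $v^2=4$. In particular, the stack of stable objects has dimension at most $v^2$.

Consider now iterated extensions of stable objects $E_1,\dots,E_k$ of the same phase, with classes $v_i$ and $k\ge2$. Let $m$ be the number of pairs $i<j$ with $E_i\simeq\tau E_j$. For fixed $E_i$, the stack of these extensions has dimension at most $\sum_{i<j}v_i\cdot v_j+m$, by Serre duality. The $E_i$ vary in a stack of dimension at most $\sum v_i^2$, with strict inequality if $m>0$. Since $v_i\cdot v_j\ge1$, the total is less than $v^2$.

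By deformation theory, the stack of semistable objects has dimension at least $v^2$ at every point. This proves the density. If $v$ is primitive, $\dim\Ext^2(E,E)\le1$, so $M(v)$ has hypersurface singularities. Being regular in codimension $1$, it is normal.
\end{proof}

\subsection{Classes of square $1$}

On a smooth double EPW surface, the principal polarization of the Albanese variety pulls back to half the canonical class. Moreover, the image of $\bigwedge^2H^1$ has finite index in the invariant part of $H^2$, which has rank $190=\binom{20}2$ (\cite[Remark~1.2]{DK}, \cite{We}). The cup product $\bigwedge^2H^1\to H^2$ is therefore injective. These properties of the polarization and of the cup product extend to the minimal resolutions of singular double EPW surfaces, which are deformations of smooth ones (\cite[proof of Proposition~6.2]{DK}).

\begin{prop}\label{base}
If $v^2=1$, some component of $M(v)$ has a smooth projective model on which $a$ is the Albanese map and $a^*$ is injective on $\bigwedge^2V$.
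\end{prop}

\begin{proof}
Up to sign, there are two such classes $\kappa_1,\kappa_2$. By \cite[Sections~7 and~8]{JLLZ}, projection to $\Ku(X)$ identifies $M(\kappa_1)$ with the blow down of a $(-1)$-curve in the Hilbert scheme of conics, and $M(\kappa_2)$ with the moduli space of semistable rank-$2$ sheaves with $(c_1,c_2,c_3)=(1,5,0)$.

By \cite[Theorem~1.1]{DK4}, $M(\kappa_1)\simeq\tY^{\ge2}_{A^\perp}$. Let $u\colon\Alb(\tY^{\ge2}_{A^\perp})\to J$ be induced by $a$. Lemma~\ref{basic}(b) and the injectivity of the cup product show that $u^*\Theta$ is the principal polarization, so $u$ is an isomorphism.

A general point $y\in\tY^{\ge2}_A$ is a corank-$2$ quadric containing $X$ together with a ruling. Projection from its vertex gives a morphism $X\to\Gr(2,4)$. The rank-$2$ bundle attached to the ruling pulls back to a bundle with $c_1=1$ that has a section vanishing on the quintic curve $Z_y$ of \cite[Section~4.1]{DK}. This bundle is stable, so we obtain a map $\tY^{\ge2}_A\dashrightarrow M(\kappa_2)$. Its composition with $a$ is the Albanese map by \cite[Theorem~4.4]{DK}. It therefore dominates a component, which has the required properties.
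\end{proof}

\section{Albanese varieties}\label{sec3}

\subsection{Families of extensions}

Let $B$ be normal and irreducible, with a morphism to $J$. We say that $B$ is {\sf $p$-generating} if $H_1(B,\Z)\to H_1(J,\Z)$ is surjective and $\bigwedge^pV$ injects into the forms on the smooth locus of $B$. For $p=1$, the first condition implies the second.

This property passes to dense open subsets, and from $B$ to $B'$ along any morphism $B\to B'$ over $J$. If $B$ is $p$-generating and $B'$ is $q$-generating, then $B\times B'$, with the sum map, is $(p+q)$-generating, because $\bigwedge^{p+q}V\to\bigwedge^pV\otimes\bigwedge^qV$ is injective.

\begin{prop}\label{gen}
For every $v\ne0$, the space $M^\circ(v)$ has a $1$-generating component $B(v)$ whose image in $J$ has dimension at least $2$. It can be chosen $2$-generating if $v^2=1$, and $3$-generating if $v^2>1$ is odd.
\end{prop}

\begin{proof}
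We use induction on $v^2$, starting from Proposition~\ref{base}. If $v=mv_0$ with $v_0$ primitive and $m\ge2$, the direct sum maps a dense open subset of $B(v_0)^m$ to $M^\circ(v)$. This suffices, since $m\ge3$ when $v^2$ is odd.

If $v$ is primitive and $v^2>1$, let $v_1,v_2$ be its Farey parents. They form a basis of $N$ with $v=v_1+v_2$ and $v_1\cdot v_2\ge0$, with equality only if $v^2=2$. We order them so that their phases satisfy $\phi_1<\phi_2<\phi_1+1$. For $E_i\in M(v_i)$, the complex $\RHom(E_2,E_1)$ lies in degrees $1$ and $2$.

Every nonsplit extension $E_1\to E\to E_2$ is stable. Indeed, the classes of the stable factors of $E$ are nonnegative integral combinations of $v_1$ and $v_2$. If $E$ were not stable, it would thus have a stable subobject of class $v_2$. This subobject would map isomorphically onto $E_2$ and split the extension.

If $v_1\cdot v_2>0$, these extensions define a morphism to $M(v)$ from a projective bundle over a dense open subset of $B(v_1)\times B(v_2)$. This suffices, since $M(v)$ is normal and one of the $v_i^2$ is odd when $v^2$ is odd.

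Assume finally $v_1\cdot v_2=0$. Let $M_i$ be the closure of $B(v_i)$ in $M(v_i)$, a normal surface. For $E_2\in M_2$, the locus $C(E_2)\subset M_1$ where $\Ext^1(E_2,-)\ne0$ is the zero locus of a section of a determinant line bundle. The class of this bundle is a nonzero multiple of the Bayer--Macr\`i class, which is positive on all curves (\cite{BM}, \cite[Theorem~21.25]{BLMNPS}). Hence $C(E_2)$ is an ample curve or all of $M_1$. In both cases, it is connected and its $H_1$ surjects onto $H_1(J,\Z)$. The space of all nonsplit extensions is then connected, and it maps to a $1$-generating component of $M(v)$.

If the image of this component in $J$ were a curve $C$, we would have $C-a(E_2)\subset a(M_1)$ for all $E_2\in M_2$. This is impossible: $M_2$ is $2$-generating, so $C-a(M_2)$ has dimension $3$.
\end{proof}

\subsection{A relation between the diagonal and the involution}

Let $\tM$ be the disjoint union of smooth projective models of all components of $M(v)$. The involution $\tau$ acts birationally on $\tM$, hence on its holomorphic forms.

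\begin{prop}\label{diag}
For every holomorphic $p$-form $\omega$ on $\tM$, with $p\ge0$, there exists $\gamma\in\bigwedge^pV$, the same for all components, such that
\[\omega+(-1)^d\tau^*\omega=a^*\gamma.\]
\end{prop}

\begin{proof}
There is a generically finite surjection $f\colon Y\to\tM$, with $Y$ smooth projective of pure dimension $d$, induced by a family $\cE=(E_y)_{y\in Y}$ of semistable objects. To see this, apply \cite[Theorem~2.11]{ER} to each reduced component of the $\mathbf G_m$-rigidified moduli stack. We get a proper Deligne--Mumford stack mapping birationally to that component. We cover it by a smooth projective variety and pass to a further alteration that kills the Brauer class of the family.

Let $Y^\circ$ be the preimage of a $\tau$-stable dense open subset of $U(v)$ over which $f$ is finite \'etale. Let $\cR$ be the perfect complex on $Y\times Y$ with fibers $\RHom(E_x,E_y)[1]$. On $Y^\circ\times Y$, it is a vector bundle of rank $d-1$ outside the disjoint smooth subvarieties
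\[\Delta=\{f(y)=f(x)\},\qquad\Gamma=\{f(y)=\tau f(x)\}\]
of codimension $d$. On $Y^\circ\times Y$, the class $c_d(\cR)$ therefore localizes to a combination of their components, whose coefficients can be computed locally.

Near a point of $\Delta$, the complex $\cR$ is a map $\cO\to\cO^d$ in degrees $-1$ and $0$. Its derivative along the second factor is the Kodaira--Spencer isomorphism, so the coefficient is $1$. Near a point of $\Gamma$, the same description applies to $\cR^\vee$, whose fibers are $\RHom(E_y,\tau E_x)[1]$. Thus
\[c_d(\cR)|_{Y^\circ\times Y}=[\Delta]+(-1)^d[\Gamma].\]
We let $c_d(\cR)$ act from the second factor to the first on $f^*\omega/\deg(f)$, the degree being taken componentwise. The result is a class of type $(p,0)$ that agrees on $Y^\circ$ with $f^*(\omega+(-1)^d\tau^*\omega)$. Holomorphic forms inject into the cohomology of $Y^\circ$, so the two are equal.

By Grothendieck--Riemann--Roch, the result also lies in the algebra generated by the K\"unneth components of $\ch(\cE)$. Since $H^{i,j}(X)=0$ for $|i-j|>1$, the only generators of type $(*,0)$ are the constants and the elements of $f^*a^*V$. This proves the proposition.
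\end{proof}

\subsection{Holomorphic one-forms}

\begin{proof}[Proof of Theorem~\ref{thalb}]
Let $\tM_0\subset\tM$ correspond to $B(v)$ and let $e$ be its characteristic function. Since $H_1(\tM_0,\Z)\to H_1(J,\Z)$ is surjective, the assertion on the Albanese variety amounts to $H^0(\tM_0,\Omega^1)=a^*V$. By Lemma~\ref{basic}(a), $\tau$ acts by $-1$ on $a^*V$. Since $a(\tM_0)$ has dimension at least $2$,
\begin{equation}\label{wedge}
\text{a $1$-form $\alpha$ on $\tM_0$ with $\alpha\wedge a^*V=0$ is zero.}
\end{equation}

\emph{Assume that $d$ is odd.} By Proposition~\ref{diag}, every antiinvariant form comes from $J$. In particular, antiinvariant forms of even degree vanish, so $\tau^*e=e$. For $\beta\in V$, the antiinvariant form $e\,a^*\beta$ equals some $a^*\gamma$. Restricting to $\tM_0$ gives $\gamma=\beta$, so $a^*\beta$ vanishes on the other components, and $a$ is constant on them. If $\alpha$ is an invariant $1$-form on $\tM_0$, the forms $\alpha\wedge a^*\beta$ are antiinvariant of degree $2$, so $\alpha=0$ by \eqref{wedge}. Every $1$-form on $\tM_0$ is thus antiinvariant and comes from $J$.

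\emph{Assume that $d$ is even.} Now every invariant form comes from $J$. The function $e+\tau^*e$ is constant, so $\tM=\tM_0\cup\tau(\tM_0)$. If these two components were distinct, writing $(e-\tau^*e)a^*\beta=a^*\gamma$ would give $\gamma=\beta=-\beta$ for all $\beta\in V$. Hence $M(v)$ is irreducible. By Proposition~\ref{base}, we may assume $v^2>1$, so that $\tM$ is $3$-generating.

Invariant $1$-forms lie in $a^*V$, hence vanish. Any $1$-form $\alpha$ is therefore antiinvariant, and
\[\alpha\wedge a^*\beta=a^*\psi(\beta)\]
for a linear map $\psi\colon V\to\bigwedge^2V$. As $a^*$ is injective on $\bigwedge^3V$, we have $\psi(\beta)\wedge\beta=0$ for all $\beta$. By exactness of the Koszul complex on $\PP(V)$, the map $\psi$ is a section of $(V\otimes\cO)/\cO(-1)$. Hence $\psi(\beta)=\beta_0\wedge\beta$ for some $\beta_0\in V$, and \eqref{wedge} gives $\alpha=a^*\beta_0$.
\end{proof}

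\section{Moduli spaces on Enriques surfaces}\label{sec4}

In this section, $v$ is primitive, $v^2\ge2$, and $h$ is a generator of $v^\perp\subset N$.

\subsection{The moduli space}

Let $S$ be a very general Enriques surface and let $\tS\to S$ be its K3 cover, with involution $\iota$. A tilde denotes pullback to $\tS$, and we write $E'=E\otimes\omega_S$.

The numerical Grothendieck group $N(S)$, with the form $-\chi$, is odd unimodular of signature $(2,10)$. We can therefore write it as an orthogonal sum
\[N(S)=N\oplus\Z e_1\oplus\dots\oplus\Z e_{10},\qquad e_i^2=-1.\]
Its isometry group is transitive on primitive noncharacteristic vectors of given square (\cite{Wa}). We choose the decomposition so that $v$ is the class of an ideal sheaf of points if $v^2$ is odd, and of a line bundle with $\chi=1$ on a curve of primitive class if $v^2$ is even.

The class of a point is characteristic, so all its coordinates are odd. The lattice $N(\tS)$ is generated by pullbacks and by the class of a point. A stable object $E\simeq E'$ is a pushforward from $\tS$, hence
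\begin{equation}\label{parity}
\text{if $E\simeq E'$ is stable, all coordinates of $[E]$ have the same parity.}
\end{equation}

We use the following results.
\begin{itemize}
\item The distinguished components of the stability manifolds of $S$ and $\tS$ are identified by pullback. They cover the set of central charges given by a suitably oriented positive plane that is orthogonal to no $(-2)$-class of $N(\tS)$ (\cite{Br,MMS}).
\item Let $w$ be primitive and noncharacteristic, with $w^2\ge-1$, and let $\sigma$ be generic. The moduli space $M_S(w)$ is smooth projective of dimension $w^2+1$, with torsion canonical class. It is an \'etale double cover of the $\iota$-fixed locus in $M_{\tS}(\tilde w)$. The determinant splits it into two nonempty parts $M_S^\pm(w)$, which are irreducible if $w^2>0$ (\cite{Nu,Yo,NY}).
\item If $w^2>0$, the spaces $M_S(w)$ for two generic stability conditions are birational by a map induced by an autoequivalence or an antiautoequivalence (\cite[Theorem~1.1]{NY}).
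\end{itemize}

Write $M_S=M_S(v)$. Let $\eta$ be the determinant line bundle on $M_S$ attached to $[\cO_S]-[\omega_S]$, which is the only nonzero torsion element of $K_0(S)$.

\begin{lemm}\label{eta}
We have $\pi_1(M_S^\pm)\simeq\Z/2$, and $\eta$ has order $2$ on $M_S^\pm$.
\end{lemm}

\begin{proof}
The class defining $\eta$ is numerically trivial, so $\eta$ does not change when the universal family is modified along a divisor. The birational maps above are isomorphisms in codimension $1$, so we may take $\sigma$ in a Gieseker chamber. Then $M_S^\pm$ is a Hilbert scheme of points or a relative compactified Jacobian. Its fundamental group has order at most $2$, by \cite[Theorem~3.1]{Sa} in the second case. On the family obtained by moving one point, $\eta$ restricts to $\omega_S$. On the Jacobian of a smooth curve $C$, it restricts to the bundle corresponding to $\omega_S|_C$. Both are nontrivial.
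\end{proof}

\subsection{The boundary divisors}

For a small irrational $\varepsilon>0$, set
\[\mathsf Z_0(w)=-\Bigl(v-\varepsilon\sum e_i\Bigr)\cdot w+\sqrt{-1}\,h\cdot w.\]
The only $(-2)$-classes of $N(\tS)$ orthogonal to $\tilde v$ and $\tilde h$ are the $\pm\tilde e_i$, and $\mathsf Z_0(e_i)=-\varepsilon$. For the right sign of $h$, this is therefore the central charge of a stability condition $\sigma_0$. We choose a generic $\sigma$ near $\sigma_0$ for which the $e_i$ have smaller phase than $v$. All objects below have $\sigma_0$-phase $1$.

\begin{lemm}\label{jh}
There are exactly two $\sigma_0$-stable objects $O_i$ and $O_i'$ of class $e_i$. Their determinants differ, and all $\Ext^1$ groups among these twenty objects vanish.

Let $w=v-\sum m_ie_i$, with $m_i\ge0$. A $\sigma_0$-semistable object of class $w$ has exactly one other Jordan--H\"older factor $Q$. The $\sigma$-stable objects of class $w$ are the extensions
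\begin{equation}\label{ext}
0\to\bigoplus_i\bigl(O_i^{\oplus b_i}\oplus O_i'^{\,\oplus b'_i}\bigr)\to E\to Q\to0
\end{equation}
defined by subspaces of dimensions $b_i$ and $b_i'$ of $\Ext^1(Q,O_i)$ and $\Ext^1(Q,O_i')$.
\end{lemm}

\begin{proof}
A stable object of phase $1$ has class $tv-\sum k_ie_i$, with
\[tv^2>\varepsilon\sum k_i\qquad\text{and}\qquad\sum k_i^2\le t^2v^2+2.\]
For small $\varepsilon$, this forces $t\ge0$. If $t=0$, the square of the class is at least $-1$ by \eqref{parity}, so the class is some $e_i$. This gives the claim on Jordan--H\"older factors and shows that the objects of $M_S(e_i)$ are $\sigma_0$-stable. The first assertions now follow from $\chi(e_i,e_j)=\delta_{ij}$ and Serre duality.

A $\sigma_0$-semistable object of class $w$ is $\sigma$-stable exactly when it has no quotient $O_i$ or $O_i'$. Since these objects have no extensions among themselves, this is the description \eqref{ext}.
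\end{proof}

Set $k_i=b_i+b_i'$. Both $\Ext^1$ groups in the lemma have dimension $m_i+k_i$. The object $Q$ depends on at most $[Q]^2+1$ parameters if $Q\not\simeq Q'$. The extensions \eqref{ext} then have codimension at least
\begin{equation}\label{codim}
\sum\bigl(m_ik_i+b_i^2+b_i'^{\,2}\bigr)
\end{equation}
in $M_S(w)$. If $Q\simeq Q'$, there is at most one more parameter, but all $m_i+k_i$ are odd by \eqref{parity}. Consequently, if at most three $m_i$ are nonzero, $\sigma_0$-stable objects are dense in $M_S(w)$.

For $E\in M_S$, the complex $\RHom(O_i,E)$ lies in degrees $0$ and $1$ and has Euler characteristic $0$. Its determinant defines a divisor $D_i$ supported on $\{b_i>0\}$. We define $D_i'$ similarly and set $D=\sum(D_i+D_i')$. Note that $\cO(D_i-D_i')\simeq\eta$.

\begin{lemm}\label{div}
\textup{(a)} The divisor $D$ has simple normal crossings wherever all $k_i\le1$ and $Q\not\simeq Q'$. Each $D_i$ and $D_i'$ meets $M_S^\pm$ in an integral divisor.

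\textup{(b)} The cokernel $T$ of the map $H_2(M_S^\pm,\Z)\to\Z^{10}$ given by intersection with the $D_i$ is trivial if $v^2>2$, and has order at most $2$ if $v^2=2$.
\end{lemm}

\begin{proof}
(a) Let $P$ be the left term of \eqref{ext}. The differentials of the local equations form the map $\Ext^1(E,E)\to\Ext^1(P,E)$. It is surjective because $\Ext^2(Q,E)=\Hom(E,Q')^\vee=0$. By \eqref{codim}, $D_i$ and $D'_i$ are birational to $M_S(v-e_i)$, whose two parts are irreducible.

(b) If $v^2>2$, then $v^2\ge5$, so there are $\sigma_0$-stable objects $Q$ of class $v-2e_i$ with either determinant. The extensions of $Q$ by $O_i\oplus O_i'$ form a surface $\PP^1\times\PP^1$. Along a ruling, the universal object has factors $O_i\boxtimes\cO(1)$, $O_i'$, and $Q$. This ruling has intersection $-\delta_{ij}$ with $D_j$, hence $T=0$.

If $v^2=2$, we always have $\sum k_i^2\le3$, so $D_i\cap D_i'=\varnothing$ and $D_i^2$ is numerically trivial. For distinct $i,j,k$, there is exactly one $Q$ of class $v-e_i-e_j-e_k$ with given determinant. By (a), $D_iD_jD_k=1$ on the threefold $M_S^\pm$. The $D_i$ are thus independent, and $|T|$ is the index of their span in its saturation. Let $\sum c_iD_i$ be an integral class, with $c_i\in\Q$. Intersecting with the curves $D_jD_k$ shows that all $c_i$ are congruent modulo $\Z$ to some $c\in\frac18\Z$. Then $(c\sum D_i)^2D_1=72c^2$ is an integer, so $2c\in\Z$.
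\end{proof}

\subsection{The complement of the boundary}\label{seccompl}

The moduli space $Z=M_{\tS}(\tilde v)$ is a hyperk\"ahler manifold of dimension $2d$ with $H^2(Z,\Z)=\tilde v^\perp$. The class attached to $\sigma_0$ is proportional to $\tilde h$. It defines a birational contraction $Z\to\bar Z$, where $\bar Z$ is normal, projective, and finite over the moduli space of $\sigma_0$-polystable objects (\cite{BM}).

Let $F_0\subset\bar Z$ be the fixed locus of $\iota$. An invariant polystable object descends to $S$, so a point of $F_0$ determines an object $\widetilde Q\oplus\bigoplus\widetilde O_i^{\oplus k_i}$. We call the point {\sf mild} if $\sum k_i^2\le2$, and we then set $I=\{i\mid k_i=1\}$. By the count of parameters for $Q$, the other points form a set of dimension at most $d-3$. The map $M_S\to F_0$ is finite over the mild points.

Embed $\bar Z$ by a large multiple of the polarization and let $L$ be a general linear subspace of codimension $d-2$. All points of $F_0\cap L$ are mild. Let $\Sigma=\Sigma^+\sqcup\Sigma^-$ be the preimage of $L$ in $M_S$. By Lemma~\ref{div} and Bertini's theorem, $\Sigma^\pm$ is a smooth connected surface on which $D$ cuts twenty smooth irreducible curves with normal crossings. We still denote them by $D_i$ and $D_i'$.

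The curves $D_i$ and $D_i'$ are disjoint. Any two curves with different indices $i,j$ meet, because the objects $Q$ of class $v-e_i-e_j$ with either determinant form a family of dimension $d-2$.

\begin{prop}\label{compl}
Let $G=\pi_1(\Sigma^\pm\smallsetminus D)$. For each of the twenty curves, the fundamental group of the complement of $D$ in a tubular neighborhood of that curve surjects onto $G$. The group $G$ is abelian, and there is an exact sequence
\[0\to T\to G\to\Z^{10}\to0.\]
\end{prop}

\begin{proof}
The Lefschetz theorem for quasifinite maps (\cite[II.1.2]{GM}) gives $G\simeq\pi_1(M_S^\pm\smallsetminus D)$. Killing the meridians $\mu_i,\mu_i'$ of $D_i,D_i'$, we get $\pi_1(\Sigma^\pm)\simeq\pi_1(M_S^\pm)\simeq\Z/2$. By Lemma~\ref{eta}, $D_i-D_i'$ has order $2$ on $\Sigma^\pm$.

There is thus a morphism $f_i\colon\Sigma^\pm\to\PP^1$ with fibers $2D_i$ over $0$ and $2D_i'$ over $\infty$. Its fibers are connected, since otherwise the Stein factorization, whose base is rational, would make $D_i$ and $D_i'$ linearly equivalent. It has no other multiple fiber, since $\pi_1(\Sigma^\pm)$ would then surject onto a dihedral group of order at least $4$. The other components of $D$ are horizontal, so we have an exact sequence (\cite[Lemma~4.2]{CKO})
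\[\pi_1(f_i^{-1}(z)\smallsetminus D)\to G\xrightarrow{\ f_{i*}\ }\pi_1(\C^*)\to1\]
for general $z$. A neighborhood of $D_i$ or $D_i'$ contains the preimage of a small disc, which proves the first assertion.

A meridian is central in the fundamental group of the corresponding punctured tubular neighborhood, hence in $G$. The quotient of $G$ by the meridians is cyclic, so $G$ is abelian. We obtain an exact sequence
\[H_2(M_S^\pm,\Z)\to\bigoplus(\Z\mu_i\oplus\Z\mu_i')\to G\to\Z/2\to0.\]
The surjection $f_{i*}$ sends $\mu_i$ to $2$, $\mu_i'$ to $-2$, and the other meridians to $0$. Hence the image of $(f_{i*})_i\colon G\to\Z^{10}$ has rank $10$, and its kernel is generated by the $\mu_i+\mu_i'$. This kernel is $T$.
\end{proof}

\section{Fundamental groups}\label{sec5}

\subsection{The degeneration}

We keep the notation of Section~\ref{sec4} and assume that $X$ is very general. The numerical Grothendieck group of $\Ku(W)$ is then $\Phi(N)$. The moduli space $Z_W$ of stable objects of class $\Phi(v)$ is a hyperk\"ahler manifold with $H^2(Z_W,\Z)=\Phi(v)^\perp$, polarized by $\pm\Phi(h)$. It deforms, together with this identification, to a moduli space on a K3 surface (\cite{PPZ1}). It has an antisymplectic involution, whose fixed locus is the quotient of $M(v)$ by the free action of $\tau$ (\cite[Theorems~1.6 and~1.8]{PPZ2}).

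\begin{prop}\label{degen}
There is a projective deformation $(\bar Z_t)$ of $\bar Z$ over a disc, with a fiberwise involution extending $\iota$, whose fixed loci $F_t$ have the following properties.

\textup{(a)} For $t\ne0$, $F_t$ is diffeomorphic to $M(v)/\tau$.

\textup{(b)} Near a mild point of $F_0$, the family $(F_t)$ is analytically isomorphic to
\[\{x_iy_i=t\text{ for all }i\in I\}\times\C^{d-|I|}.\]
\end{prop}

\begin{proof}
The moduli space of polystable objects is locally the quiver variety of the $\Ext$-quiver (\cite{AS}). At a mild point, $\widetilde Q$ is stable and $\dim\Ext^1(\widetilde Q,\widetilde O_i)=2$ for $i\in I$. The germ of $\bar Z$ there is therefore
\begin{equation}\label{germ}
\prod_{i\in I}\{q_i=0\}\times\C^{2d-2|I|},
\end{equation}
where $q_i$ is a nondegenerate quadratic form on $\C^3$. The determinant divisors of the $\widetilde O_i$ are thus ten exceptional divisors of $Z\to\bar Z$, with classes $\pm\tilde e_i$. Since $Z$ has Picard number $11$, they are irreducible and there are no others.

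By \cite[Theorem~2.2]{Na} and \cite[Theorem~1.4]{Ma2}, the Kuranishi space of $\bar Z$ is the quotient of that of $Z$ by the group $(\Z/2)^{10}$ generated by the reflections in the $\tilde e_i$. General corresponding deformations are isomorphic. On $\tilde h^\perp\subset H^2(Z,\Q)$, the involution $\iota$ is $1$ on the $\tilde e_i$ and $-1$ on their orthogonal. It therefore acts on polarized periods as the product of the ten reflections. Hence it acts trivially on the base $B$ of the polarized deformations of $\bar Z$, and fiberwise on the family over $B$.

The squares $t_i$ of the periods of the $\tilde e_i$ are part of a coordinate system on $B$. We restrict the family to a very general disc through the origin, transverse to the hypersurfaces $t_i=0$.

For $t\neq0$, the fiber $\bar Z_t$ is a hyperk\"ahler manifold whose involution acts by $-1$ on $\tilde h^\perp$. For both $\bar Z_t$ and $Z_W$, the saturated lattice spanned by the Mukai vector and the polarization is $N$ with its form doubled, and the polarization is $\pm h$. These data determine the polarized deformation type (\cite[Section~2]{Ap}). By the Torelli theorem, the involution extends uniquely along polarized deformations. This proves (a).

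We prove (b). At a point of the $i$-th singular stratum where $\bar Z$ has a transverse ordinary double point, the family has a local equation $q_i=g$, where $g$ depends on $t$ and on coordinates along the stratum. The integral of the symplectic form over the vanishing sphere is $\sqrt g$ times a unit. It is also, up to sign, the period of $\tilde e_i$. Hence $g$ is $t$ times a unit, and the total space is smooth at such points.

At a mild point, the germ \eqref{germ} is a cone. We make the involution linear by averaging the Euler vector field and linearizing the result. The family then has equivariant equations $q_i=tg_i$, for $i\in I$. By the smoothness just proved, $g_i$ has no zeros on the $i$-th singular component outside a subset of codimension $2$. It is therefore a unit, and $g_i$ and $q_i$ are invariant. Rescaling coordinates, we get the equations $q_i=t$.

The fixed locus in the smooth factor has dimension $d-|I|$, while $F_0$ has dimension $d$ at the point. The involution therefore acts on each $\C^3$ as a reflection, and (b) follows.
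\end{proof}

\subsection{Gluing}

\begin{prop}\label{kernel}
For very general $X$, the manifold $M(v)$ is connected and the kernel $K$ of $a_*\colon\pi_1(M(v))\to H_1(J,\Z)$ has order at most $|T|$.
\end{prop}

\begin{proof}
Extend the projective embedding of $\bar Z$ to the family. By Proposition~\ref{degen}(b), the surfaces $F_t\cap L$ have local equations $x_iy_i=t$, for $i\in I$. For small $t\ne0$, they are smooth, and they have the same $\pi_0$ and $\pi_1$ as $F_t$ by the Lefschetz theorem.

Let $\Sigma_0$ be obtained from $\Sigma$ by identifying objects \eqref{ext} with the same quotient $Q$. The involution $Q\mapsto Q'$ acts freely on $\Sigma_0$, with quotient $F_0\cap L$. This double cover extends to double covers $\Sigma_t\to F_t\cap L$.

Replacing $O_i$ by $O_i'$ in \eqref{ext} changes the determinant. Thus $\Sigma_0$ is obtained by gluing $D_i\subset\Sigma^\pm$ to $D_i'\subset\Sigma^\mp$, and this gluing preserves the traces of $D_j$ and of $D_j'$ for $j\ne i$. By the local equations, $\Sigma_t$ is obtained from the real oriented blow ups of $\Sigma^\pm$ along $D$ by gluing the corresponding boundary faces. Four corners come together over each point with $|I|=2$.

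The dual complex has two vertices. For each $i$, it has one edge labeled $i$ leaving each vertex and ending at the other. Its squares impose the relations $ij=ji$ at both vertices, for all $i\ne j$. Up to repeated squares, it is a connected double cover of the $2$-skeleton of a $10$-dimensional torus, so its fundamental group is $\Z^{10}$.

By Proposition~\ref{compl}, the group of each face surjects onto the groups of both adjacent pieces. By van Kampen's theorem, the image $\bar G$ of $G$ in $\pi'=\pi_1(\Sigma_t)$ is therefore normal, and we have an exact sequence
\begin{equation}\label{vk}
1\to\bar G\to\pi'\to\Z^{10}\to1.
\end{equation}

The surface $\Sigma_t$ is connected, hence so is $M(v)/\tau$. Since $\tau$ preserves the component singled out by Theorem~\ref{thalb}, $M(v)$ is connected. Both $\pi=\pi_1(M(v))$ and $\pi'$ have index $2$ in $\Pi=\pi_1(M(v)/\tau)$. By \eqref{vk} and Proposition~\ref{compl}, $\Pi$ is polycyclic of Hirsch length at most $20$. As $\pi/K\simeq\Z^{20}$, the length is $20$ and $K$ is finite.

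By Lemma~\ref{basic}(a), the elements of $\Pi\smallsetminus\pi$ act by $-1$ on $\pi/K$. If $\pi'$ contained such an element, its abelianization would be finite, contradicting \eqref{vk}. Hence $\pi=\pi'$. Finally, $\bar G$ has rank $10$, so every element of finite order in $\pi'$ lies in the image of $T$. In particular, $K$ lies in this image.
\end{proof}

\subsection{Proof of the second theorem}\label{secend}

\begin{proof}[Proof of Theorem~\ref{thpi}]
Assume first that $X$ is very general. If $v^2=1$, the smooth surface $M(v)$ is birational to a double EPW surface (see Proposition~\ref{base} and \cite[Introduction]{DK}), and \eqref{dk} applies. If $v^2>2$, Lemma~\ref{div}(b) and Proposition~\ref{kernel} give $K=0$.

If $v^2=2$, they give $|K|\le2$, and it is enough to show that $\pi_1(M(v))$ is not abelian. The polarization $H$ of the sixfold $Z_W$ has square $4$ and divisibility $2$, so $(Z_W,H)$ deforms to an EPW cube (\cite{IKKR,Ap}). The fixed locus of the involution of an EPW cube has canonical class numerically equivalent to $2H$ (\cite[Theorem~5.7]{DK3}). The composition of $\Phi$ with its adjoint is $\mathrm{id}\oplus\tau$, so the pullback of $H$ to $M(v)$ is, up to sign and torsion, twice the determinant class of $h$. By Lemma~\ref{basic}(b), $a^*\Theta$ then takes even values on $H_2(M(v),\Z)$.

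If $\pi_1(M(v))$ were abelian, every class $x\wedge y\in H_2(J,\Z)$ would come from a map of a $2$-torus to $M(v)$, and $a^*\Theta$ would take the value $1$. Hence $K$ is the commutator subgroup and has order $2$. The same argument shows that the group is not abelian when $v^2=1$, since $a^*\Theta$ is then divisible by $3$ (\cite[Remark~1.2]{DK}).

Now let $X$ be arbitrary. Put it in a family over a smooth curve that has a very general member. Let $\mathcal M$ be the relative moduli space over a small disc centered at $X$. Its fibers $M_t$, for $t\neq0$, are smooth and diffeomorphic to the manifold just studied. The map to the disc is smooth along $U(v)$, so it has a section. As in Lemma~\ref{dim}, $\mathcal M$ has hypersurface singularities and is normal. It is connected, because $M_t$ is connected and $U(v)$ is dense in $M(v)$.

Since $\mathcal M$ retracts onto $M(v)$, the latter is connected, hence irreducible by normality. The group $\pi_1(\mathcal M\smallsetminus M(v))$ surjects onto $\pi_1(\mathcal M)$. It is generated by $\pi_1(M_t)$ and by a loop in the section, which is trivial in $\mathcal M$. Together with Proposition~\ref{gen}, this gives surjections
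\[\pi_1(M_t)\twoheadrightarrow\pi_1(M(v))\twoheadrightarrow H_1(J,\Z)\simeq\Z^{20}.\]
The first group has abelianization $\Z^{20}$ and is abelian if $v^2>2$. The theorem follows.
\end{proof}

\end{document}
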